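\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\rE}{{\rm E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{A Short Proof of a Bound on the Finite Length Scaling of Polar Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Goldin and Burshtein that a blocklength of $O((I(W)-R)^{-5.77})$ suffices for reliable polar coding at rate $R$ over any binary-input channel $W$ with symmetric capacity $I(W)$. Earlier proofs of this exponent, and of the smaller ones found since, rely on the numerical evaluation of a supremum. The present proof can be checked by hand. It consists of two elementary lemmas on the function $z(1-z^2)$ of the Bhattacharyya parameter, and it bounds the gap to capacity with explicit constants. The same lemmas yield the corresponding result for polar lossy source coding.
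\end{abstract}

\begin{IEEEkeywords}
Polar codes, finite length scaling, scaling exponent, Bhattacharyya parameter, lossy source coding.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

Ar{\i}kan's polar codes~\cite{arikan} achieve the symmetric capacity $I(W)$ of every binary-input memoryless channel $W$. At blocklength $N$, encoding and successive cancellation (SC) decoding take $O(N\log N)$ operations. At a fixed rate $R<I(W)$, the error probability decays roughly as $2^{-\sqrt N}$~\cite{arikantelatar}. Korada and Urbanke~\cite{koradaurbanke} adapted the construction to lossy source coding.

These asymptotic results leave open how fast $N$ must grow when $R$ approaches $I(W)$ and the error probability is held below a given $P_e$. Guruswami and Xia~\cite{guruswamixia} and Hassani, Alishahi and Urbanke~\cite{hassani} showed that $N=\beta/(I(W)-R)^{\mu}$ suffices for a finite exponent $\mu$. The argument in~\cite{guruswamixia} is analytic, but its exponent is large and is left unspecified. The published version of~\cite{hassani} gives $\mu=6$. Goldin and Burshtein~\cite{gb} obtained $\mu=5.77$, and $\mu=5.702$ in the journal version of their paper. For symmetric channels, Mondelli, Hassani and Urbanke~\cite{mondelli} then obtained $4.714$, and Wang, Lin, Vardy and Gabrys~\cite{wang} obtained $4.63$.

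The proofs of these explicit exponents have two steps. The first finds a test function of the Bhattacharyya parameter whose mean shrinks by a factor $2^{-\rho}$ per level of polarization. The second converts this decay into a count of reliable sub-channels. In~\cite{gb} the first step is a $50$-fold numerical iteration of a nonlinear operator, and the second follows the sample paths of the polarization process to reach $\mu=1+1/\rho$. In~\cite{mondelli} the second step uses moments of small order instead, and reaches every $\mu>1/\rho$. The simplest earlier route to $\mu\le5.77$ that we know combines that conversion with an explicit test function, such as $z^{0.78}(1-z)^{0.78}(2z^2+3)$ in~\cite[Section III]{wang}. The contraction factor of this function is again found numerically.

In this paper we prove the theorem of~\cite{gb}, for all binary-input channels, with both steps simplified. For the first step we use the test function $[z(1-z^2)]^{2/3}$. Its contraction follows from completing a square, H\"older's inequality and the arithmetic--geometric mean (AM--GM) inequality. For the second step we use a single inequality, which bounds the moment of order $\alpha$ at one level by the moments of orders $\alpha$ and $2\alpha$ at the previous level. The contribution is the proof; the exponents of~\cite{mondelli} and~\cite{wang} remain better.

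Several ideas are taken from earlier work. The test function method is that of~\cite{hassani} and~\cite{guruswamixia}. The idea of passing to moments of small order is due to~\cite{mondelli}, which is the closest work to ours. The use of $1-Z^2$ for noisy sub-channels comes from~\cite{koradaurbanke}. Counting reliable sub-channels through the conservation of mutual information is standard; see, e.g.,~\cite{wangduursma}.

Section~\ref{sec:background} lists the basic facts on polar codes that we use. Section~\ref{sec:channel} proves the two lemmas and the main theorem. Section~\ref{sec:source} treats lossy source coding, and Section~\ref{sec:discussion} contains closing remarks.

\section{Background on Polar Codes}\label{sec:background}

Let $W:\{0,1\}\to\cY$ be a memoryless channel, not necessarily symmetric.\footnote{We write sums over $\cY$. They are to be read as integrals when the output is continuous. Throughout, $\log$ denotes the base $2$ logarithm.} Its symmetric capacity $I(W)$ is the mutual information across $W$ under a uniform input, and its Bhattacharyya parameter is
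\[
Z(W)=\sum_{y\in\cY}\sqrt{W(y|0)W(y|1)} .
\]
Both lie in $[0,1]$. One level of polarization replaces $W$ by the two channels
\begin{align*}
W^-(y_1,y_2\,|\,u_1)&=\frac12\sum_{u_2}W(y_1|u_1\oplus u_2)W(y_2|u_2),\\
W^+(y_1,y_2,u_1\,|\,u_2)&=\frac12\,W(y_1|u_1\oplus u_2)W(y_2|u_2).
\end{align*}
After $n\ge1$ levels there are $N=2^n$ sub-channels $W_N^{(1)},\dots,W_N^{(N)}$. If a uniform vector $u_1^N$ is multiplied by Ar{\i}kan's invertible matrix $G_N$ and sent over $W$, with output $y_1^N$, then $W_N^{(i)}$ is the channel from $u_i$ to $(y_1^N,u_1^{i-1})$.

The polar code of rate $R$, where $NR$ is an integer, sends data on the $NR$ sub-channels with the smallest Bhattacharyya parameters. The other indices form the frozen set $F$. By~\cite[Proposition 2]{arikan}, the block error probability under SC decoding is at most
\begin{equation}\label{eq:union}
\sum_{i\notin F}Z\big(W_N^{(i)}\big).
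\end{equation}
As in~\cite{gb}, the frozen bits are uniformly random and known to the decoder. For a symmetric channel they may be fixed arbitrarily.

Set $W_0=W$, and let $W_{n+1}$ be $W_n^-$ or $W_n^+$ according to an independent fair coin. Then $W_n$ is a uniformly chosen sub-channel at level $n$. We write $I_n=I(W_n)$ and $Z_n=Z(W_n)$. Every channel satisfies $I(W^-)+I(W^+)=2I(W)$ and $1-Z(W)\le I(W)\le\sqrt{1-Z(W)^2}$~\cite[Propositions 1, 4 and 11]{arikan}. Hence
\begin{equation}\label{eq:I}
\rE[I_n]=I(W),\qquad 1-Z_n\le I_n\le\sqrt{1-Z_n^2}.
\end{equation}
Furthermore, with $z=Z(W)$,
\begin{equation}\label{eq:Z}
Z(W^+)=z^2,\qquad z\sqrt{2-z^2}\le Z(W^-)\le z(2-z).
\end{equation}

The equality and the upper bound in~\eqref{eq:Z} are~\cite[Proposition 5]{arikan}. The lower bound is also standard~\cite[Exercise 4.62]{ru}, \cite{koradaurbanke}. We recall its proof to show that it needs no symmetry. For a uniform input $X$ with output $Y$, let $\Delta=\Pr(X=0|Y)-\Pr(X=1|Y)$ and $a=\sqrt{1-\Delta^2}$. Then $Z(W)=\rE[a]$. For $W^-$ the role of $\Delta$ is played by a product of two independent copies of $\Delta$, so that $Z(W^-)=\rE\sqrt{a_1^2+a_2^2-a_1^2a_2^2}$. The square root is convex in each of $a_1,a_2\in[0,1]$ separately, and two applications of Jensen's inequality give $Z(W^-)\ge\sqrt{2z^2-z^4}$.

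\section{Scaling of polar channel codes}\label{sec:channel}

Define
\[
f(z)=z(1-z^2),\qquad \Phi_n=f(Z_n)\in[0,1],\qquad \lambda=0.886 .
\]
We first show that the mean of $\Phi_n^{2/3}$ contracts. The power $2/3$ is convenient because $f(z)^{2/3}$ is the geometric mean of $z^2$, $1-z^2$ and $1-z^2$, so that AM--GM gives bounds which are affine in $z^2$.

\begin{lemma}\label{lem:contract}
For every binary-input channel $W$,
\[
f\big(Z(W^-)\big)^{2/3}+f\big(Z(W^+)\big)^{2/3}\le2\lambda\, f\big(Z(W)\big)^{2/3}.
\]
\end{lemma}

\begin{IEEEproof}
Let $z=Z(W)$ and $w=Z(W^-)$. If $z\in\{0,1\}$, then both sides vanish by~\eqref{eq:Z}. Otherwise put
\[
p=\frac{f(w)}{f(z)},\qquad q=\frac{f(z^2)}{f(z)}=z(1+z^2).
\]
We must show that $p^{2/3}+q^{2/3}\le1.772$.

\emph{Case 1: $z\le1/3$.} Here $w\le z(2-z)\le5/9<1/\sqrt3$, and $f$ increases on $[0,1/\sqrt3]$. Since $(2-z)^3\ge(5/3)^3>4.6$,
\begin{align*}
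f(w)+2f(z^2)&\le z(2-z)-4.6z^3+2z^2\\
&=2.1f(z)-0.1z(1-5z)^2 .
\end{align*}
Thus $p+2q\le2.1$. By H\"older's inequality,
\[
p^{2/3}+q^{2/3}\le(p+2q)^{2/3}\left(1+\tfrac14\right)^{1/3}\le5.5125^{1/3}<1.77 .
\]

\emph{Case 2: $z\ge1/3$.} Put $s=z^2$, $A=(1-w^2)/(1-s)$ and $B=w^2/s$, so that $p^2=A^2B$. Because $s\ge1/9$, the quantity $8A+B$ is a nonincreasing function of $w^2$. Substituting the lower bound $w^2\ge s(2-s)$ from~\eqref{eq:Z} gives
\[
8A+B\le8(1-s)+(2-s)=10-9s .
\]
We now apply AM--GM twice, noting that $3\cdot16^{1/3}=432^{1/3}>7.55$:
\begin{align*}
p^{2/3}&=\left(\frac{4A\cdot4A\cdot B}{16}\right)^{1/3}\le\frac{8A+B}{3\cdot16^{1/3}}\le\frac{10-9s}{7.55},\\
q^{2/3}&=\left(\frac{9s}{4}\cdot\frac{2(1+s)}{3}\cdot\frac{2(1+s)}{3}\right)^{1/3}\le\frac{16+43s}{36}.
\end{align*}
The sum of the right-hand sides is affine in $s$. It is below $1.325+0.445=1.770$ at $s=0$, and below $0.133+1.639=1.772$ at $s=1$.
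\end{IEEEproof}

To use~\eqref{eq:union} we need Bhattacharyya parameters below a threshold $\delta$ of order $1/N$. A moment of order $\alpha$ detects this threshold at the cost of a factor $\delta^{-\alpha}$, so $\alpha$ should be small. The next lemma reaches a small $\alpha$ by repeated halving. Each halving costs a factor of $3$ and leaves the rate of decay unchanged.

\begin{lemma}\label{lem:moment}
For every $0<\delta<1/2$ there is an $\alpha\in(0,1/3]$ such that, for every channel $W$ and every $N=2^n$,
\[
\rE\big[(\Phi_n/\delta)^{\alpha}\big]\le5\log^2(1/\delta)\,N^{-0.174}.
\]
\end{lemma}

\begin{IEEEproof}
With $z$ and $w$ as above, \eqref{eq:Z} gives $w\le2z$ and $1-w^2\le(1-z^2)^2$. Therefore $f(w)\le2(1-z^2)f(z)$. Also $f(z^2)\le2zf(z)$. Since $x+y\le1+xy$ for $x,y\in[0,1]$, it follows that for every $\alpha>0$,
\begin{equation}\label{eq:halve}
\rE\big[\Phi_{n+1}^\alpha\big]
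\le2^{\alpha-1}\,\rE\Big[\Phi_n^\alpha\big(Z_n^\alpha+(1-Z_n^2)^\alpha\big)\Big]
\le2^{\alpha-1}\Big(\rE\big[\Phi_n^\alpha\big]+\rE\big[\Phi_n^{2\alpha}\big]\Big).
\end{equation}

Let $\alpha_k=\frac23\cdot2^{-k}$. We show by induction on $n$ that
\begin{equation}\label{eq:moments}
\rE\big[\Phi_n^{\alpha_k}\big]\le3^k\lambda^n\qquad\text{for all }k\ge0 .
\end{equation}
This is clear for $n=0$. For $k=0$ the induction step is Lemma~\ref{lem:contract} applied to $W_n$. For $k\ge1$ we have $\alpha_k\le1/3$, so~\eqref{eq:halve} and the inequality $\frac43\cdot2^{-2/3}<0.85<\lambda$ give
\[
\rE\big[\Phi_{n+1}^{\alpha_k}\big]\le2^{-2/3}\big(3^k+3^{k-1}\big)\lambda^n\le3^k\lambda^{n+1}.
\]

Finally, let $\ell=\log(1/\delta)>1$, $k=\lceil\log\ell\rceil\ge1$ and $\alpha=\alpha_k$. Then $\delta^{-\alpha}=2^{\alpha\ell}\le2^{2/3}$ and $3^k\le3\ell^2$. The lemma follows from~\eqref{eq:moments}, since $3\cdot2^{2/3}<5$ and $\lambda<2^{-0.174}$.\footnote{Indeed, $-\ln0.886>0.114+0.114^2/2+0.114^3/3>0.1209>0.174\ln2$.}
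\end{IEEEproof}

The main result now follows. Its second assertion is~\cite[Theorem 1]{gb}.

\begin{theorem}\label{th:channel}
Let $W$ be a binary-input channel and let $0<P_e<1$. The polar code of rate $R$ and blocklength $N$ has error probability at most $P_e$ under SC decoding whenever
\begin{equation}\label{eq:gap}
I(W)-R\ge5\log^2(N/P_e)\,N^{-0.174}.
\end{equation}
In particular, there is a constant $\beta$, depending on $P_e$ alone, such that for $R<I(W)$ every blocklength
\[
N\ge\frac{\beta}{(I(W)-R)^{5.77}}
\]
suffices.
\end{theorem}

\begin{IEEEproof}
Let $\delta=P_e/N$ and take $\alpha$ from Lemma~\ref{lem:moment}. If $Z_n>\delta$, then~\eqref{eq:I} and $\alpha\le1/2$ give $I_n\le(1-Z_n^2)^\alpha\le(\Phi_n/\delta)^\alpha$. Hence, in all cases,
\[
I_n\le\one\{Z_n\le\delta\}+(\Phi_n/\delta)^\alpha .
\]
Taking expectations and using~\eqref{eq:I} and Lemma~\ref{lem:moment}, we obtain
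\[
\Pr(Z_n\le P_e/N)\ge I(W)-5\log^2(N/P_e)\,N^{-0.174}.
\]
Under~\eqref{eq:gap} the right-hand side is at least $R$. So at least $NR$ sub-channels have Bhattacharyya parameter at most $P_e/N$, and the sum~\eqref{eq:union} is at most $P_e$.

Since $0.174\cdot5.77>1$, the constant
\[
C=\sup_{x\ge1}\;5\log^2(x/P_e)\,x^{1/5.77-0.174}
\]
is finite, and the right-hand side of~\eqref{eq:gap} is at most $CN^{-1/5.77}$. The second assertion follows with $\beta=C^{5.77}$.
\end{IEEEproof}

\section{Scaling of polar lossy source codes}\label{sec:source}

\subsection{Background}

Consider a memoryless source $Y$ on a finite alphabet, the reproduction alphabet $\{0,1\}$, and a distortion measure with $0\le d(x,y)\le d_{\max}$. The symmetric distortion-rate function $D(r)$ is the minimum of $\rE[d(X,Y)]$ over joint laws in which $X$ is uniform, $Y$ has the source law, and $I(X;Y)\le r$. This function is convex. Any such joint law defines a test channel $W$ from $X$ to $Y$.

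The polar source code of rate $R$~\cite{koradaurbanke} freezes the $N(1-R)$ sub-channels of $W$ with the largest Bhattacharyya parameters. The frozen bits are uniformly random and shared with the decoder. Let $P$ be the joint law of $(u_1^N,y_1^N)$ in Section~\ref{sec:background}. Given the source word $y_1^N$, the encoder draws the bits $u_i$, $i\notin F$, in order from $P(\,\cdot\,|\,y_1^N,u_1^{i-1})$. The reproduction is $u_1^NG_N$. Its mean distortion per symbol, $D_N$, satisfies
\begin{equation}\label{eq:dist}
D_N\le\rE[d(X,Y)]+\frac{d_{\max}}2\sum_{i\in F}\sqrt{1-Z\big(W_N^{(i)}\big)^2}.
\end{equation}

This follows from the total variation argument of~\cite{koradaurbanke}, which we recall. An encoder that draws all $N$ bits from $P$ has distortion $\rE[d(X,Y)]$. Couple it with the actual encoder, bit by bit. The two can first disagree only at some $i\in F$. They do so with probability at most $\frac12\rE|\Delta|$, where $\Delta$ is defined as in Section~\ref{sec:background} for the channel $W_N^{(i)}$. By Jensen's inequality, $\rE|\Delta|=\rE\sqrt{1-a^2}\le\sqrt{1-Z(W_N^{(i)})^2}$. Summing over $i\in F$ gives~\eqref{eq:dist}.

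\subsection{A sufficient blocklength}

Exchanging the roles of the two factors of $f$ in the proof of Theorem~\ref{th:channel} recovers~\cite[Theorem 2]{gb}.

\begin{theorem}\label{th:source}
Let $0<R\le1$. There is a constant $\beta$, depending on $R$ and $d_{\max}$ alone, such that for every $\cD^0>0$ and every blocklength
\[
N\ge\frac{\beta}{(\cD^0)^{5.77}},
\]
the polar source code of rate $R$ for a suitable test channel satisfies $D_N-D(R)\le\cD^0$.
\end{theorem}

\begin{IEEEproof}
Let $\delta=N^{-4}$, take $\alpha$ from Lemma~\ref{lem:moment}, and let $\epsilon=80(\log N)^2N^{-0.174}$ be the bound in that lemma. We claim that a suitable test channel gives
\begin{equation}\label{eq:red}
D_N-D(R)\le d_{\max}\left(\frac{\epsilon}{R}+\frac1{2N}\right).
\end{equation}
The theorem follows from this, because the right-hand side is at most $C'N^{-1/5.77}$, where $C'$ depends only on $R$ and $d_{\max}$.

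If $\epsilon>R$, then~\eqref{eq:red} is trivial. Otherwise let $W$ attain $D(R-\epsilon)$, so that $I(W)\le R-\epsilon$. If $1-Z_n^2>\delta$, then~\eqref{eq:I} gives $1-I_n\le Z_n^\alpha\le(\Phi_n/\delta)^\alpha$. Hence, in all cases,
\[
1-I_n\le\one\{1-Z_n^2\le\delta\}+(\Phi_n/\delta)^\alpha .
\]
Taking expectations gives $\Pr(1-Z_n^2\le\delta)\ge1-I(W)-\epsilon\ge1-R$. Each term of the sum in~\eqref{eq:dist} is therefore at most $N^{-2}$, and so $D_N\le D(R-\epsilon)+d_{\max}/(2N)$. By convexity,
\[
D(R-\epsilon)\le\Big(1-\frac\epsilon R\Big)D(R)+\frac\epsilon R\,D(0)\le D(R)+\frac{\epsilon}{R}\,d_{\max},
\]
which proves~\eqref{eq:red}.
\end{IEEEproof}

\section{Discussion}\label{sec:discussion}

We have derived the exponent $5.77$ from the basic relations~\eqref{eq:union}--\eqref{eq:Z}. The proof uses no numerical optimization, no large deviation estimate and no martingale convergence, and it does not assume the polarization theorem. The explicit condition~\eqref{eq:gap} gives slightly more than was required. It yields every exponent above $1/0.174$, for instance $5.75$, and it does so even when $P_e$ is any fixed negative power of $N$.

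The argument is short for two reasons. First, as observed in~\cite{mondelli}, moments of small order make any decay rate $\rho>1/5.77$ sufficient, whereas the conversion in~\cite{gb} needs $\rho>1/4.77$. This leaves room to choose the test function for its algebraic form. Second, one level of polarization multiplies $f(z)$ by at most $2z$ on one branch and by at most $2(1-z^2)$ on the other, and the product of $z$ and $1-z^2$ is $f(z)$ itself. This is why the moments satisfy the closed recursion~\eqref{eq:halve}.

The same test function cannot give much more. For the binary symmetric channel with $Z(W)=3/4$, Lemma~\ref{lem:contract} fails if $\lambda$ is replaced by $0.88$, a value which corresponds to an exponent of about $5.4$. We do not know a comparably short proof of the exponents in~\cite{mondelli} and~\cite{wang}.

\end{document}
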